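\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{thmdense}{Theorem 1.3}
\newtheorem*{thmshort}{Theorem 1.5}
\newtheorem*{thmfar}{Theorem 1.7}

\begin{document}

\title[]{Cycles in tough triangulations: two constructions and a threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $\frac32$-tough plane triangulations in which every cycle is at linear distance from some vertex. This answers a question of Georgakopoulos negatively.

We also prove that the $\frac32$-tough plane triangulations have shortness exponent less than $1$. Such a bound was previously known for toughness $\frac54$, and the value $\frac32$ is best possible.

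Finally, we show that neither dense cycles nor shortness exponent $1$ can be recovered by requiring the separating triangles to be far apart.
\end{abstract}

\maketitle

\section{Introduction}

A graph $G$ is \textit{$t$-tough} if $|X|\geq t\cdot c(G-X)$ for every vertex set $X$ with $c(G-X)\geq 2$, where $c$ counts components. This notion is due to Chv\'atal~\cite{chvatal}, who asked how much toughness is needed to force a Hamilton cycle. For plane triangulations an upper bound comes from the following classical theorem.

\begin{theorem}\label{whitney}\cite{whitney}
Every plane triangulation without a separating triangle is Hamiltonian.
\end{theorem}

\noindent Hence a plane triangulation is Hamiltonian as soon as it is $t$-tough for some $t>\frac32$. Non-Hamiltonian $t$-tough triangulations were found by Nishizeki~\cite{nishizeki} for $t=1$ and by Owens~\cite{owens} for every $t<\frac32$. Shan settled the remaining value.

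\begin{theorem}\label{shan}\cite{shan}
There is a $\frac32$-tough plane triangulation without a $2$-factor, and hence without a Hamilton cycle.
\end{theorem}

Theorem~\ref{shan} leaves open whether $\frac32$-tough triangulations are always close to being Hamiltonian. We consider two ways of making this precise, and show that the answer is negative for both.

The first way measures distance. A cycle in $G$ is \textit{$R$-dense} if every vertex of $G$ has distance at most $R$ from it. In view of Theorem~\ref{shan}, Georgakopoulos asked the following.

\begin{question}\label{Q}\cite[Problem 1.12]{agelos}
Is there an $R\in\mathbb N$ such that every $\frac32$-tough plane triangulation has an $R$-dense cycle?
\end{question}

Our first result shows that $R$ may even have to grow linearly with the number of vertices.

\begin{theorem}\label{dense}
For every integer $d\geq1$ there is a $\frac32$-tough plane triangulation on $120d+117$ vertices that has no $d$-dense cycle.
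\end{theorem}

The second way measures length. Write $\operatorname{circ}(G)$ for the length of a longest cycle in $G$. Following Gr\"unbaum and Walther~\cite{gw}, the \textit{shortness exponent} of an infinite class $\mathcal G$ of graphs is
\[
\liminf_{G\in\mathcal G,\ |G|\to\infty}\ \frac{\log\operatorname{circ}(G)}{\log|G|}.
\]
For all plane triangulations it equals $\log_32$, by results of Moon and Moser~\cite{moon} and of Chen and Yu~\cite{chenyu}. Dillencourt~\cite{dillencourt} showed that it stays below $1$ for $1$-tough triangulations, and Tk\'a\v{c}~\cite{tkac} improved his bound. Harant and Owens~\cite{harantowens} raised the toughness to $\frac54$. Their bound was in turn improved by Kabela.

\begin{theorem}\label{kabela}\cite{kabela}
The shortness exponent of the $\frac54$-tough plane triangulations is at most $\log_{30}22$.
\end{theorem}

\noindent Harant~\cite{harant} reached toughness $\frac32$ with planar graphs that are not triangulations. For triangulations we know of no earlier bound below $1$ at any toughness above $\frac54$. Our second result covers the whole remaining range.

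\begin{theorem}\label{short}
The shortness exponent of the $\frac32$-tough plane triangulations is at most $\log_{29}28<0.99$.
\end{theorem}

Theorems~\ref{whitney}, \ref{dense} and~\ref{short} together show that Hamiltonicity and both of its relaxations have the same threshold.

\begin{corollary}\label{threshold}
For a real number $t>0$ the following statements are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $t>\frac32$.
\item Every $t$-tough plane triangulation is Hamiltonian.
\item There is an $R$ such that every $t$-tough plane triangulation has an $R$-dense cycle.
\item For every $\varepsilon>0$, every sufficiently large $t$-tough plane triangulation $G$ satisfies $\operatorname{circ}(G)\geq|G|^{1-\varepsilon}$.
\end{enumerate}
\end{corollary}

Our third result concerns the position of the separating triangles. B\"ohme and Harant~\cite{bh} constructed non-Hamiltonian triangulations whose separating triangles are arbitrarily far apart. Ozeki and Zamfirescu~\cite{oz} did so with only six separating triangles. Under the additional requirement of $1$-toughness, Fujisawa and Zamfirescu~\cite{fz} obtained examples whose separating triangles are disjoint. The next theorem has all these properties at once, with the largest possible toughness.

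\begin{theorem}\label{far}
For an integer $d\geq1$, let $\mathcal G_d$ be the class of $\frac32$-tough plane triangulations in which any two separating triangles have distance at least $d$.
\begin{enumerate}[\normalfont(i)]
\item Some graph in $\mathcal G_d$ has exactly six separating triangles and no $d$-dense cycle.
\item The shortness exponent of $\mathcal G_d$ is less than $1$.
\end{enumerate}
\end{theorem}

Our constructions follow the scheme by which Heuer~\cite[Section~5]{heuer} built an infinite cubic graph with a unique Hamilton circle. One starts with a finite fragment whose traversals are understood, substitutes copies of it for some of its own vertices, and follows a cycle through the small cuts around these copies. In the study of shortness exponents such substitutions go back to Moon and Moser~\cite{moon}, and they are also used in \cite{dillencourt,harantowens,kabela,tkac}. The count that prevents a cycle from visiting every substituted part is an instance of Tutte's obstruction to $2$-factors~\cite{tutte}, which also underlies the examples of Owens and Shan.

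The difficulty lies in keeping the toughness. Our fragment need not be $\frac32$-tough itself. We only require the toughness inequality for sets that avoid the vertices to be replaced, and we join the copies by rings of triangles, which preserve this weaker property.

Section~2 contains notation and three elementary lemmas. In Section~3 we introduce the weaker notion of toughness and the operations that preserve it. The fragment is built and analysed in Section~4. In Section~5 we put copies of it together and prove Theorems~\ref{dense}, \ref{short} and~\ref{far}.

\section{Preliminaries}

All graphs are finite and simple, and undefined terms are as in~\cite{diestel}. Plane graphs are drawn on the sphere. A \textit{plane triangulation} is a plane graph on at least four vertices all of whose faces are bounded by triangles. A triangle that does not bound a face is \textit{separating}.

We use three standard facts about plane triangulations. They are $3$-connected. The neighbours of a vertex form a cycle in their rotational order. Every minimal separator induces a cycle.

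The \textit{length} of a face of a plane graph is the number of edges on its boundary, where an edge with both sides in the face is counted twice. We need Euler's formula for graphs that may be disconnected.

\begin{lemma}\label{euler}
If a non-empty plane graph has $v$ vertices, $m$ edges and $f$ faces, then $v-m+f\geq2$, and the lengths of its faces sum to $2m$.
\end{lemma}

The next lemma describes when a subgraph of a triangulation has a short new face.

\begin{lemma}\label{shortface}
Let $\Gamma$ be a plane triangulation without separating triangles, and let $H$ be a non-empty subgraph of $\Gamma$ without isolated vertices. If $H$ has a face of length at most $3$ that is not a face of $\Gamma$, then $H$ is a single edge or a triangle.
\end{lemma}

\begin{proof}
Each component of the boundary of this face contributes at least $2$ to its length. So the boundary is connected, and it is a single edge or a triangle. In the first case the face is the whole sphere minus that edge. In the second case it is one side of the triangle, and the other side is a face of $\Gamma$. In neither case is there room for a further edge of $H$.
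\end{proof}

For $L\geq2$ let $\Gamma_L$ be the following plane triangulation. It has vertices $x_{i,j}$ for $1\leq i\leq L$ and $j\in\mathbb Z_5$, where $x_{i,j}$ is joined to $x_{i,j+1}$ and, if $i<L$, to $x_{i+1,j}$ and $x_{i+1,j+1}$. It has two further vertices, the \textit{poles}, one joined to all $x_{1,j}$ and the other to all $x_{L,j}$. Note that $\Gamma_2$ is the icosahedron.

\begin{lemma}\label{fiveconn}
The triangulation $\Gamma_L$ is $5$-connected.
\end{lemma}

\begin{proof}
It suffices to show that every triangle bounds a face and every $4$-cycle has a chord. A cycle of length at most $4$ through a pole lies in the subgraph induced by that pole and the two nearest pentagons. This subgraph is an icosahedron minus a vertex, where the assertion holds. Along an edge that avoids the poles, the index $j$ changes by at most $1$. So a cycle of length at most $4$ avoiding the poles lifts to a cycle of the triangular lattice, where the assertion holds as well.
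\end{proof}

\section{Sturdy triangulations}

In this section we set up a version of toughness that is suited to substitution. A \textit{marked triangulation} is a plane triangulation together with an independent set of vertices, called its \textit{terminals}. A vertex set is \textit{admissible} if it contains no terminal. We call a marked triangulation $G$ \textit{sturdy} if
\begin{equation}\label{sturdy}
2|X|\ \geq\ 3\,c(G-X)
\end{equation}
for every admissible set $X$ with $c(G-X)\geq2$. In a sturdy triangulation, \eqref{sturdy} then holds for every admissible set $X$ with $|X|\geq2$. A sturdy triangulation without terminals is $\frac32$-tough.

Our first operation turns a terminal $t$ of degree $3$ into one of degree $4$. Let $a_1,a_2,a_3$ be the neighbours of $t$. To \textit{widen} $t$, delete it and insert a $4$-cycle $b_1b_2b_3b_4$, a new terminal $t'$ joined to all four $b_i$, and the edges
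\[
a_1b_1,\quad a_2b_1,\quad a_2b_2,\quad a_3b_2,\quad a_3b_3,\quad a_1b_3,\quad a_1b_4.
\]
The result is a marked triangulation in which every triangle containing a new vertex bounds a face.

\begin{lemma}\label{widen}
If $G'$ arises from a sturdy triangulation $G$ by widening a terminal, then $G'$ is sturdy.
\end{lemma}

\begin{proof}
Let $X$ be admissible in $G'$ with $c(G'-X)\geq2$. Put $Y=X\cap\{b_1,\dots,b_4\}$ and $X_0=X\setminus Y$. The $b_i$ outside $X$ all lie in the component of $t'$, and the $a_i$ outside $X$ are pairwise adjacent. Hence
\[
c(G'-X)\ \leq\ c(G-X_0)+1.
\]

Every $a_i$ has at least two neighbours among the $b_j$. So if $|Y|\leq1$, then $c(G'-X)=c(G-X_0)$, and \eqref{sturdy} follows from the sturdiness of $G$.

Now let $|Y|\geq2$. If $c(G-X_0)\geq2$, then $2|X|\geq3c(G-X_0)+4>3c(G'-X)$. Otherwise $c(G'-X)=2$, and $|X|\geq3$ because $G'$ is $3$-connected.
\end{proof}

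The second operation is the substitution itself. Let $G_1$ and $G_2$ be disjoint marked triangulations with terminals $t_1$ and $t_2$ of degree $4$. Let $a_0a_1a_2a_3$ and $b_0b_1b_2b_3$ be the cycles around $t_1$ and $t_2$. The \textit{sum} of $G_1$ and $G_2$ at these terminals is obtained from $(G_1-t_1)\cup(G_2-t_2)$ by adding the eight edges $a_ib_i$ and $b_ia_{i+1}$ for $i\in\mathbb Z_4$. All other terminals are kept.

The sum is again a marked triangulation, and every triangle containing a new edge bounds a face. The following lemma is the reason for inserting a ring of new edges instead of identifying the two cycles.

\begin{lemma}\label{sum}
A sum of two sturdy triangulations is sturdy.
\end{lemma}

\begin{proof}
Let $G$ be the sum. Arrange the set $A$ of the eight vertices $a_i,b_i$ in the cyclic order $a_0,b_0,a_1,b_1,\dots,a_3,b_3$. Each of them is adjacent to the next two in this order.

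Let $X$ be admissible in $G$ with $c(G-X)\geq2$, and put $X_i=X\cap V(G_i)$. Let $p$ be the number of components of $G-X$ that meet $A$. Let $c_i$ be the number of those that avoid $A$ and lie in $G_i$. Then $c(G-X)=c_1+c_2+p$.

The components counted by $c_i$ are components of $G_i-X_i$ that do not contain $t_i$. Hence $c(G_i-X_i)\geq c_i+1$. Since $G_i$ is sturdy and $3$-connected, we obtain
\begin{equation}\label{sides}
2|X_i|\geq3c_i+3\ \text{ if }|X_i|\geq2,\qquad c_i=0\ \text{ if }|X_i|\leq1.
\end{equation}

No three vertices of $A$ are independent, so $p\leq2$. Suppose that $p=2$. Then $X$ contains two disjoint pairs of consecutive vertices of $A$, since otherwise $A\setminus X$ would be connected. Each such pair has one vertex in $G_1$ and one in $G_2$. So $|X_1|,|X_2|\geq2$, and \eqref{sides} gives $2|X|\geq3(c_1+c_2+2)$.

Suppose that $p\leq1$. Then one of $c_1,c_2$ is positive, and \eqref{sides} gives $2|X|\geq3(c_1+c_2+1)$.
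\end{proof}

Let $O_1$ be the octahedron with one terminal, and let $O_2$ be the octahedron with two opposite terminals. Both are sturdy, because the octahedron is $4$-connected and has no three independent vertices.

A \textit{tube of length $d$} is the sum of $d$ copies of $O_2$ in a row. It consists of two terminals and $d$ disjoint $4$-cycles, each of which separates them. If we use $O_1$ in place of the last copy, we obtain a \textit{capped tube of length $d$}. It has one terminal and $4d+1$ other vertices. The vertex beyond its last $4$-cycle is its \textit{tip}.

\section{A sturdy triangulation with too many terminals}

We now construct the fragment. It will have one terminal more than any cycle can visit.

Let $\Gamma$ be a $5$-connected plane triangulation. A \textit{strip} in $\Gamma$ consists of faces $\varphi_1,\dots,\varphi_k$ with $k\geq1$ and distinct edges $r_0,\dots,r_k$ such that, for every $i\geq1$,
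\begin{itemize}
\item $r_{i-1}$ and $r_i$ lie on $\varphi_i$, and
\item the vertex of $\varphi_i$ that is not on $r_{i-1}$ lies on none of $r_0,\dots,r_{i-1}$.
\end{itemize}
The edges $r_i$ are the \textit{rungs} of the strip, and they form a tree on its $k+2$ vertices. We call $r_0$ and $r_k$ the \textit{end rungs} and the others the \textit{inner rungs}. The third edge of $\varphi_i$ is the \textit{side} of $\varphi_i$.

Fix three vertex-disjoint strips in $\Gamma$ that do not cover all its vertices. A face that belongs to none of them is \textit{ordinary}. Every side and every end rung lies on exactly one ordinary face.

The \textit{block} $B$ of $\Gamma$ and these strips has three kinds of vertices:
\begin{itemize}
\item the vertices of $\Gamma$, called \textit{hubs};
\item a \textit{port} $p_{\varphi,e}$ for every ordinary face $\varphi$ and every edge $e$ of $\varphi$;
\item a terminal $t_e$ for every edge $e$ of $\Gamma$ that is not an inner rung.
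\end{itemize}
Its edges are the following:
\begin{itemize}
\item the rungs, but no other edges of $\Gamma$;
\item the edges from $p_{\varphi,e}$ to both ends of $e$, to $t_e$ and to the other two ports of $\varphi$;
\item the edges from $t_e$ to both ends of $e$ and, if $e$ is the side of a face $\varphi$, to the third vertex of $\varphi$.
\end{itemize}
We write $M$ for the number of terminals of $B$.

\begin{lemma}\label{structure}
The block $B$ has the following properties.
\begin{enumerate}[\normalfont(i)]
\item It is a marked triangulation. The terminals of the six end rungs have degree $3$, and all other terminals have degree $4$.
\item Its separating triangles are the neighbourhoods of the six terminals of degree~$3$.
\item The number of hubs plus the number of ordinary faces is $M-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw each port inside its face, close to its edge. If $e$ is not a rung, draw $t_e$ at the midpoint of $e$. If $e$ is an end rung, draw $t_e$ between $e$ and its port. The faces of this drawing are bounded by the following triangles:
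\begin{itemize}
\item the three ports of an ordinary face;
\item two ports of an ordinary face and their common hub;
\item a port $p_{\varphi,e}$, the terminal $t_e$ and an end of $e$;
\item an end rung and its terminal;
\item a rung of a strip face and the terminal of the side of that face.
\end{itemize}
The degrees of the terminals can be read off the definition. This proves (i).

The rungs form a forest, so no triangle consists of three hubs. Going through the definition of $B$, we see that the only triangles missing from the list above consist of an end rung and its port. This proves (ii).

Let $\Gamma$ have $n$ vertices, and let the strips have $k$ faces in total. Then there are $k-3$ inner rungs, so $M=(3n-6)-(k-3)=3n-3-k$. There are $n$ hubs and $2n-4-k$ ordinary faces, which gives (iii).
\end{proof}

The next lemma is the main step of the paper. We translate it into an inequality about colourings and derive that inequality from Euler's formula.

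\begin{lemma}\label{block}
The block $B$ is sturdy.
\end{lemma}

\begin{proof}
Consider a colouring of the terminals of $B$. A hub is \textit{mixed} if it is adjacent to terminals of different colours. For an ordinary face $\varphi$, let $\gamma(\varphi)$ be the number of colours on the terminals of its three edges. The \textit{cost} of the colouring is
\[
\kappa\ =\ \#\{\text{mixed hubs}\}+\sum_{\varphi\text{ ordinary}}\bigl(\gamma(\varphi)-1\bigr).
\]

Let $X$ be an admissible set, and colour every terminal by its component in $B-X$. Every hub and every port is adjacent to a terminal, so exactly $c(B-X)$ colours are used. Every mixed hub lies in $X$. The ports of an ordinary face $\varphi$ that are not in $X$ lie in one component together with their terminals, so at least $\gamma(\varphi)-1$ ports of $\varphi$ lie in $X$. Hence $|X|\geq\kappa$.

It therefore suffices to prove $2\kappa\geq3c$ for every colouring with exactly $c\geq2$ colours. We may assume that our colouring maximises $3c-2\kappa$ among all colourings with at least two colours. Call a terminal \textit{single} if no other terminal has its colour.

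\begin{claim}\label{single}
A terminal $t_e$ is single in each of the following situations.
\begin{enumerate}[\normalfont(a)]
\item The edge $e$ lies on an ordinary face $\varphi$, and $t_e$ differs in colour from the terminals of both other edges of $\varphi$.
\item The edge $e$ is an end rung, and $t_e$ differs in colour from the terminal of the side of the strip face containing $e$.
\end{enumerate}
\end{claim}

Suppose that $t_e$ is not single, and give it a new colour. This increases $c$ by $1$. In both situations the two ends of $e$ were mixed already.

In (a) the value $\gamma(\varphi)$ does not change. Beyond that, the recolouring affects either one other ordinary face, or one other hub if $e$ is a side, or nothing if $e$ is an end rung. In (b) it affects only the one ordinary face containing $e$. So $\kappa$ increases by at most $1$, and $3c-2\kappa$ increases. This contradicts our choice and proves Claim~\ref{single}.

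\medskip

Let $H$ be the plane subgraph of $\Gamma$ formed by the following edges and their ends:
\begin{itemize}
\item the edges whose terminals are single;
\item the inner rungs for which the sides of the two incident faces have terminals of different colours.
\end{itemize}
A face of $H$ is \textit{small} if it is a face of $\Gamma$, and \textit{large} otherwise. By Claim~\ref{single}(b) and the definition of $H$, a strip face is small if and only if the terminal of its side is single. We use the following notation:
\begin{center}
\begin{tabular}{ll}
$v$ & the number of vertices of $H$,\\
$a$ & the number of single terminals,\\
$b$ & the number of inner rungs in $H$,\\
$g$ & the number of end rungs in $H$,\\
$f$, $f'$ & the numbers of small ordinary faces and of small strip faces,\\
$\ell$, $h$ & the number of large faces and the sum of their lengths.
\end{tabular}
\end{center}

\begin{claim}\label{colours}
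We have $c\leq a+\ell$. In particular, $H$ is not empty.
\end{claim}

We assign a colour to every face of $\Gamma$ that has an edge outside $H$. For an ordinary face, the terminals of all such edges have the same colour by Claim~\ref{single}(a), and we use this colour. For a strip face we use the colour of the terminal of its side.

Let $e$ be an edge of $\Gamma$ outside $H$. Then the two faces at $e$ have the same colour, and this is the colour of $t_e$ if $t_e$ exists. For inner rungs this holds by the definition of $H$, for end rungs by Claim~\ref{single}(b), and for all other edges by the choice of the face colours.

Any two faces of $\Gamma$ within one large face are linked by a sequence of faces in which consecutive ones share an edge outside $H$. So all non-single terminals whose edges lie in one large face have the same colour. This gives $c\leq a+\ell$. If $H$ were empty, the same argument would give $c=1$. This proves Claim~\ref{colours}.

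\begin{claim}\label{count}
We have $2\kappa-3c\ \geq\ v+2+(h-4\ell)-(b+2g)$.
\end{claim}

Every vertex of $H$ is a mixed hub. If an ordinary face $\varphi$ has $j$ edges with single terminals, then $\gamma(\varphi)-1$ equals $j$ for $j\leq2$, and $j-1$ for $j=3$. Of the $a$ edges with single terminals, the $f'$ sides and the $g$ end rungs lie on one ordinary face, and the others lie on two. Therefore
\[
\kappa\ \geq\ v+(2a-f'-g)-f.
\]
Together with Claim~\ref{colours} this yields
\begin{equation}\label{first}
2\kappa-3c\ \geq\ 2v+a-2(f+f')-3\ell-2g.
\end{equation}
The graph $H$ has $a+b$ edges, so Lemma~\ref{euler} gives
\[
v-(a+b)+(f+f')+\ell\geq2\qquad\text{and}\qquad 2(a+b)-3(f+f')=h.
\]
Adding these, we get $v+a-2(f+f')\geq2+h-\ell-b$. Substituting this into \eqref{first} proves Claim~\ref{count}.

\medskip

It remains to show that the right-hand side in Claim~\ref{count} is not negative. We distinguish two cases.

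Suppose first that some large face has length at most $3$. By Lemma~\ref{shortface}, the graph $H$ is a single edge or a triangle. So $\ell=1$ and $h=v$, and the right-hand side equals $2(v-1)-(b+2g)$. The rungs form a forest, so $b+g\leq v-1$, and we are done.

Now suppose that every large face has length at least $4$, so that $h\geq4\ell$. Let $v'$ be the number of vertices of $H$ that lie on strips. If $m\geq1$ rungs of some strip belong to $H$, then they cover at least $m+1$ vertices, and at most two of them are end rungs. So the contribution of each strip to $b+2g$ exceeds its contribution to $v'$ by at most $1$, with equality only if both its end rungs belong to $H$. Hence $b+2g\leq v'+3$.

Consequently, the right-hand side in Claim~\ref{count} can only be negative if $v=v'$, $h=4\ell$ and all six end rungs belong to $H$. Assume this. Then $v\geq9$. Let $z$ be a vertex of $\Gamma$ that lies on no strip. Since $v=v'$, it lies inside a large face of $H$, and since $h=4\ell$, this face has length $4$. The at most four vertices on its boundary separate $z$ from the remaining vertices of $H$. This contradicts the $5$-connectedness of $\Gamma$.
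\end{proof}

\begin{remark}
\textnormal{The restriction to admissible sets cannot be dropped. Let $\Gamma$ be the icosahedron, and let each strip be a single face. Choose three disjoint pairs of adjacent ordinary faces. Delete all hubs and two ports of every ordinary face, keeping in each chosen pair the two ports of the common edge. Then delete the terminals of these three edges. We have deleted $49$ vertices and obtained $33$ components, so this block is not $\frac32$-tough.}
\end{remark}

\section{Triangulations without dense or long cycles}

Let $B$ be a block, and let $B^+$ be obtained from it by widening its six terminals of degree $3$. An \textit{assembly} over $B$ is a triangulation without terminals that arises from disjoint copies of $B^+$, $O_1$ and $O_2$ by repeatedly taking sums.

By Lemmas~\ref{widen}, \ref{sum} and~\ref{block}, every assembly is $\frac32$-tough. Neither widening nor taking sums creates a separating triangle. So by Lemma~\ref{structure}(ii) an assembly has exactly six separating triangles for each copy of $B^+$.

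Fix a copy of $B^+$ in an assembly $G$. Deleting the hubs and ports of this copy from $G$ leaves $M$ components, which we call the \textit{branches} of the copy. There is one branch for each terminal $t_e$ of $B$, and its neighbours in $G$ are the neighbours of $t_e$ in $B$.

\begin{lemma}\label{miss}
Let $G$ be an assembly over $B$, and fix a copy of $B^+$ in $G$.
\begin{enumerate}[\normalfont(i)]
\item Every cycle of $G$ is disjoint from some branch of this copy.
\item The distance in $G$ between two separating triangles of this copy is at least the distance in $\Gamma$ between the corresponding end rungs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a cycle meets all $M$ branches. Then it passes from one branch to a different one at least $M$ times. These passages are paths whose interiors are non-empty, pairwise disjoint, and made up of hubs and ports.

Consider a passage without a hub. Its interior consists of ports of a single ordinary face. It contains at least two of them, because each port is adjacent to only one branch. An ordinary face has three ports, so it serves at most one such passage. By Lemma~\ref{structure}(iii) there are therefore at most $M-1$ passages, a contradiction.

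(ii) Choose an end $\pi(e)$ of every edge $e$ of $\Gamma$. Map every hub to itself, and map the ports $p_{\varphi,e}$ and all vertices in the branch of $t_e$ to $\pi(e)$. Adjacent vertices of $G$ are mapped to vertices on a common face of $\Gamma$, so this map does not increase distances. It sends each separating triangle of the copy onto its end rung.
\end{proof}

We use two assemblies. The first one, $S(B,d)$, is obtained from one copy of $B^+$ by summing a capped tube of length $d$ onto each of its terminals.

\begin{lemma}\label{star}
The triangulation $S(B,d)$ has no $d$-dense cycle.
\end{lemma}

\begin{proof}
By Lemma~\ref{miss}(i), any cycle is disjoint from some branch. The tip of the capped tube in this branch is separated from the cycle by each of $d$ disjoint $4$-cycles inside the branch. So its distance from the cycle is at least $d+1$.
\end{proof}

In the second assembly the block is substituted into itself. Let $T_k$ be the rooted tree of height $k\geq1$ in which the root has $M$ children and every other vertex at depth less than $k$ has $M-1$ children. Take a copy of $B^+$ for every vertex of $T_k$. For every edge of $T_k$, take a tube of length $d$ and sum its two terminals onto unused terminals of the two corresponding copies. Finally, sum a copy of $O_1$ onto every terminal that is left. We call the result $T(B,d,k)$.

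\begin{lemma}\label{tree}
For fixed $B$ and $d$, the class of the triangulations $T(B,d,k)$ with $k\geq1$ has shortness exponent at most $\log_{M-1}(M-2)$.
\end{lemma}

\begin{proof}
Let $G=T(B,d,k)$. For $x\in V(T_k)$, let $U_x$ be the set of vertices of $G$ that come from the copy of $B^+$ at $x$, from the copies of $O_1$ summed onto it, or from the tube towards the parent of $x$. These sets partition $V(G)$, and their sizes are bounded by a constant $K$ that does not depend on $k$. In particular, $|G|\geq|T_k|\geq(M-1)^k$.

An edge of $G$ between different sets $U_x$ and $U_y$ exists only if $xy$ is an edge of $T_k$. So for any cycle $C$ of $G$, the vertices $x$ for which $U_x$ meets $C$ span a subtree $T'$ of $T_k$.

For different neighbours $y$ of $x$, the sets $U_y$ lie in different branches of the copy at $x$. Hence $T'$ has maximum degree at most $M-1$ by Lemma~\ref{miss}(i). So the vertex of $T'$ nearest to the root has at most $M-1$ children in $T'$, and every other vertex has at most $M-2$. This gives
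\[
|T'|\ \leq\ 1+(M-1)\sum_{i=0}^{k-1}(M-2)^i\ \leq\ 2(M-2)^k.
\]
Thus $\operatorname{circ}(G)\leq2K(M-2)^k$, and the lemma follows as $k\to\infty$.
\end{proof}

All that is left is to choose the blocks. Let $B_0$ be the block of the icosahedron in which the strips are three vertex-disjoint faces. It has $12$ hubs, $17$ ordinary faces, $51$ ports and $M=30$ terminals. We restate the first two theorems and prove them with this block.

\begin{thmdense}
For every integer $d\geq1$ there is a $\frac32$-tough plane triangulation on $120d+117$ vertices that has no $d$-dense cycle.
\end{thmdense}

\begin{proof}
The assembly $S(B_0,d)$ is $\frac32$-tough, and it has no $d$-dense cycle by Lemma~\ref{star}. Besides its $63$ hubs and ports, it has $24$ vertices from the six widenings and $30(4d+1)$ vertices from the capped tubes. These add up to $120d+117$.
\end{proof}

\begin{thmshort}
The shortness exponent of the $\frac32$-tough plane triangulations is at most $\log_{29}28<0.99$.
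\end{thmshort}

\begin{proof}
Apply Lemma~\ref{tree} to the assemblies $T(B_0,1,k)$.
\end{proof}

For the last theorem we need long strips.

\begin{thmfar}
For an integer $d\geq1$, let $\mathcal G_d$ be the class of $\frac32$-tough plane triangulations in which any two separating triangles have distance at least $d$.
\begin{enumerate}[\normalfont(i)]
\item Some graph in $\mathcal G_d$ has exactly six separating triangles and no $d$-dense cycle.
\item The shortness exponent of $\mathcal G_d$ is less than $1$.
\end{enumerate}
\end{thmfar}

\begin{proof}
Let $\Gamma=\Gamma_{5d+1}$, which is $5$-connected by Lemma~\ref{fiveconn}. For each $s\in\{1,2d+1,4d+1\}$, the faces
\[
x_{i,0}\,x_{i,1}\,x_{i+1,1}\qquad\text{and}\qquad x_{i,0}\,x_{i+1,1}\,x_{i+1,0}\qquad(s\leq i<s+d)
\]
form a strip with end rungs $x_{s,0}x_{s,1}$ and $x_{s+d,0}x_{s+d,1}$. These three strips are vertex-disjoint and avoid the poles. Their six end rungs lie on the pentagons with indices $1,d+1,\dots,5d+1$, so they have pairwise distance at least $d$ in $\Gamma$. Let $B$ be the resulting block.

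The assembly $S(B,d)$ has exactly six separating triangles, and it belongs to $\mathcal G_d$ by Lemma~\ref{miss}(ii). So (i) follows from Lemma~\ref{star}.

In $T(B,d,k)$, two separating triangles from the same copy of $B^+$ have distance at least $d$ for the same reason. A path between two separating triangles from different copies must traverse a tube of length $d$. Hence $T(B,d,k)\in\mathcal G_d$ for every $k$, and (ii) follows from Lemma~\ref{tree}.
\end{proof}

\begin{remark}
\textnormal{We have not determined the shortness exponent of the $\frac32$-tough plane triangulations. By~\cite{chenyu} and Theorem~\ref{short} it lies between $\log_32$ and $\log_{29}28$. Nor do we know whether the number six in Theorem~\ref{far}(i) can be lowered. It cannot be lowered to three, since Brinkmann and Zamfirescu~\cite{bz} proved that every $3$-connected planar graph with at most three $3$-cuts is Hamiltonian.}
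\end{remark}

\begin{thebibliography}{99}

\bibitem{bh} T.~B\"ohme and J.~Harant, \textit{On Hamiltonian cycles in 4- and 5-connected plane triangulations}, Discrete Math.\ \textbf{191} (1998).

\bibitem{bz} G.~Brinkmann and C.~T.~Zamfirescu, \textit{Polyhedra with few 3-cuts are hamiltonian}, Electron.\ J.\ Combin.\ \textbf{26} (2019).

\bibitem{chenyu} G.~Chen and X.~Yu, \textit{Long cycles in 3-connected graphs}, J.\ Combin.\ Theory Ser.~B \textbf{86} (2002).

\bibitem{chvatal} V.~Chv\'atal, \textit{Tough graphs and hamiltonian circuits}, Discrete Math.\ \textbf{5} (1973).

\bibitem{diestel} R.~Diestel, \textit{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{dillencourt} M.~B.~Dillencourt, \textit{An upper bound on the shortness exponent of 1-tough, maximal planar graphs}, Discrete Math.\ \textbf{90} (1991).

\bibitem{fz} J.~Fujisawa and C.~T.~Zamfirescu, \textit{Non-hamiltonian 1-tough triangulations with disjoint separating triangles}, Discrete Appl.\ Math.\ \textbf{284} (2020).

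\bibitem{agelos} A.~Georgakopoulos, \textit{Asymptotic connectivity, hamiltonicity and toughness}, arXiv:2610.09992 (2026).

\bibitem{gw} B.~Gr\"unbaum and H.~Walther, \textit{Shortness exponents of families of graphs}, J.\ Combin.\ Theory Ser.~A \textbf{14} (1973).

\bibitem{harant} J.~Harant, \textit{Toughness and nonhamiltonicity of polyhedral graphs}, Discrete Math.\ \textbf{113} (1993).

\bibitem{harantowens} J.~Harant and P.~J.~Owens, \textit{Non-hamiltonian $\frac54$-tough maximal planar graphs}, Discrete Math.\ \textbf{147} (1995).

\bibitem{heuer} K.~Heuer, \textit{Hamiltonicity in locally finite graphs: two extensions and a counterexample}, Electron.\ J.\ Combin.\ \textbf{25}(3) (2018), P3.13.

\bibitem{kabela} A.~Kabela, \textit{An update on non-Hamiltonian $\frac54$-tough maximal planar graphs}, Discrete Math.\ \textbf{341} (2018).

\bibitem{moon} J.~W.~Moon and L.~Moser, \textit{Simple paths on polyhedra}, Pacific J.\ Math.\ \textbf{13} (1963).

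\bibitem{nishizeki} T.~Nishizeki, \textit{A 1-tough nonhamiltonian maximal planar graph}, Discrete Math.\ \textbf{30} (1980).

\bibitem{owens} P.~J.~Owens, \textit{Non-hamiltonian maximal planar graphs with high toughness}, Tatra Mt.\ Math.\ Publ.\ \textbf{18} (1999).

\bibitem{oz} K.~Ozeki and C.~T.~Zamfirescu, \textit{Non-hamiltonian triangulations with distant separating triangles}, Discrete Math.\ \textbf{341} (2018).

\bibitem{shan} S.~Shan, \textit{A construction of a $\frac32$-tough plane triangulation with no 2-factor}, preprint (2022).

\bibitem{tkac} M.~Tk\'a\v{c}, \textit{On the shortness exponent of 1-tough, maximal planar graphs}, Discrete Math.\ \textbf{154} (1996).

\bibitem{tutte} W.~T.~Tutte, \textit{The factors of graphs}, Canad.\ J.\ Math.\ \textbf{4} (1952).

\bibitem{whitney} H.~Whitney, \textit{A theorem on graphs}, Ann.\ of Math.\ \textbf{32} (1931).

\end{thebibliography}

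\end{document}
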